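\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capp}{\operatorname{Cap}}
\newcommand{\vphi}{\varphi}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the capacitary Faber-Krahn inequalities]
{A short proof of the sharp capacitary Faber-Krahn inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

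\begin{abstract}
We give a short proof of the theorem of Fleschler, Tolsa, and Villa that the Faber-Krahn deficit of an open set $\Omega$ in $\R^n$, $\bS^n$, or $\bH^n$ controls, with the sharp exponent, the local capacities of $B\setminus\Omega$ for some ball $B$ of the same volume. Their inequality for Hausdorff contents follows from the same argument.

The original proof starts from the stability theorem of Allen, Kriventsov, and Neumayer and estimates harmonic measure in one dimension higher. We use neither tool, and we assume no quantitative Faber-Krahn inequality. We apply the quantitative isoperimetric inequality to a single level set of a test function, integrate by parts against a radial barrier, and conclude with Hardy's inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give a simple proof of the main theorem of Fleschler, Tolsa, and Villa \cite{FTV}, which measures the stability of the Faber-Krahn inequality by means of capacities. One argument covers the three model spaces and all open sets, with no regularity assumption and no approximation of the domain.

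\subsection{Quantitative Faber-Krahn inequalities}

Let $n\geq2$ and let $\bM^n$ be $\R^n$, $\bS^n$, or $\bH^n$. Distances and balls are geodesic, and $|E|=\HH^n(E)$. For a ball $B=B(x,r)$ we put $tB=B(x,tr)$ and $\delta_B(y)=\dist(y,\partial B)$. The first Dirichlet eigenvalue of a nonempty open set $\Omega\subset\bM^n$ of finite volume is
$$\lambda_\Omega=\inf\Big\{\int|\nabla u|^2:\ u\geq0\text{ Lipschitz with compact support in }\Omega,\ \int u^2=1\Big\}.$$
Throughout, we fix $\beta>0$ and assume that
\begin{equation}\label{eqvol}
0<|\Omega|\leq\beta\ \text{ in $\R^n$ and $\bH^n$},\qquad \beta\leq|\Omega|\leq|\bS^n|-\beta\ \text{ in $\bS^n$}.
\end{equation}
We let $B_0$ be a ball with $|B_0|=|\Omega|$ and we call its radius $r$. The barycenter of $\Omega\subset\bS^n\subset\R^{n+1}$ is $x_\Omega=m_\Omega/|m_\Omega|$, where $m_\Omega=\int_\Omega x\,d\HH^n(x)$. Statements about $x_\Omega$ presuppose that $m_\Omega\neq0$.

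The Faber-Krahn inequality says that $\lambda_\Omega\geq\lambda_{B_0}$. Brasco, De Philippis, and Velichkov \cite{BDV} showed that in $\R^n$ the deficit $\lambda_\Omega-\lambda_{B_0}$ controls $|\Omega\triangle B|^2$ for some ball $B$ of radius $r$. Allen, Kriventsov, and Neumayer \cite{AKN1,AKN2} proved, for bounded sets in all three spaces, that
\begin{equation}\label{eqAKN}
\lambda_\Omega-\lambda_{B_0}\geq c(n,|\Omega|)\,\inf_B\Big(|\Omega\triangle B|^2+\int|u_\Omega-u_B|^2\Big),
\end{equation}
where $u_\Omega$ and $u_B$ are the normalized nonnegative first eigenfunctions. Both results depend on free boundary regularity. In response to a question of Brasco and De Philippis \cite{BD}, the following theorem was derived from \eqref{eqAKN} in \cite{FTV}. The capacities are defined in Section \ref{seccap}.

\begin{theorema}[Fleschler, Tolsa, Villa]\label{teoA}
Let $\Omega\subset\bM^n$ be an open set satisfying \eqref{eqvol} and let $a\in(0,1)$. There is $c=c(n,a,\beta)>0$ such that, if $n\geq3$,
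\begin{equation}\label{eqA3}
\lambda_\Omega-\lambda_{B_0}\geq c\,\inf_B\bigg(\sup_{t\in(0,1)}\fint_{\partial((1-t)B)}\frac{\capp_{n-2}(B(x,atr)\setminus\Omega)}{(tr)^{n-3}}\,d\HH^{n-1}(x)\bigg)^2,
\end{equation}
and, if $n=2$,
\begin{equation}\label{eqA2}
\lambda_\Omega-\lambda_{B_0}\geq c\,\inf_B\bigg(\sup_{t\in(0,1)}\fint_{\partial((1-t)B)}\frac{tr}{\log\frac{2atr}{\capp_L(B(x,atr)\setminus\Omega)}}\,d\HH^1(x)\bigg)^2.
\end{equation}
Here $B$ ranges over the balls of radius $r$. In $\bS^n$ one may drop the infimum and take $B=B(x_\Omega,r)$.
\end{theorema}

A second theorem of \cite{FTV} concerns the points near which the complement of $\Omega$ is thick. Let $T_{c_0}(\Omega,B,a)$ be the set of $x\in B\setminus\Omega$ for which $F=B(x,a\delta_B(x))\setminus\Omega$ satisfies $\capp_{n-2}(F)\geq c_0\,\delta_B(x)^{n-2}$ if $n\geq3$, or $\capp_L(F)\geq c_0\,\delta_B(x)$ if $n=2$. Integrals against the Hausdorff content are defined by $\int_Tf\,d\HH^s_\infty=\int_0^\infty\HH^s_\infty(T\cap\{f>\ell\})\,d\ell$.

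\begin{theorema}[Fleschler, Tolsa, Villa]\label{teoB}
In the setting of Theorem \ref{teoA}, let $0<s\leq n$ and $c_0>0$. Then
$$\lambda_\Omega-\lambda_{B_0}\geq c(n,a,s,\beta,c_0)\,\inf_B\bigg(\int_{T_{c_0}(\Omega,B,a)}\delta_B^{\,n-s}\,d\HH^s_\infty\bigg)^2.$$
Again, in $\bS^n$ one may take $B=B(x_\Omega,r)$.
\end{theorema}

We deduce both theorems from one estimate for a Dirichlet integral.

\begin{mlemma}\label{mainlemma}
Let $\Omega\subset\bM^n$ be an open set satisfying \eqref{eqvol} and let $\ve>(\lambda_\Omega-\lambda_{B_0})^{1/2}$. There are a ball $B$ of radius $r$ and a Lipschitz function $v\geq0$, vanishing outside $B$, such that
$$v\geq\delta_B\ \text{ on }B\setminus\Omega\qquad\text{and}\qquad\int_B|\nabla v|^2\leq C(n,\beta)\,r^{n+1}\ve.$$
In $\bS^n$ one may take $B=B(x_\Omega,r)$.
\end{mlemma}

\subsection{The method and earlier work}

In \cite{FTV} the eigenfunctions are extended to cones or cylinders of dimension $n+1$, and their difference is estimated from below through harmonic measure, so that \eqref{eqAKN} applies. This is done first for Wiener regular spherical domains, then for general ones by approximation, and is then adapted to $\R^n$ and $\bH^n$.

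Our proof has three steps. Take $r=1$, let $\vphi$ be the radial profile of $u_{B_0}$, and let $u$ be an almost optimal test function for $\lambda_\Omega$. First, completing a square in the P\'olya-Szeg\H{o} inequality shows that, at low levels of $u$, the function $\rho=\vphi^{-1}(u)$ nearly solves $|\nabla\rho|=1$, and that one level set is nearly a ball. Second, an integration by parts compares $\rho$ with the distance to the center of that ball, and this produces $v$. Third, cutoffs of $v$ serve as test functions for all the capacities in Theorems \ref{teoA} and \ref{teoB}.

Apart from textbook facts, the only result we quote is the sharp quantitative isoperimetric inequality, Theorem \ref{teoiso} below. The bound for $|\Omega\triangle B|$ from \cite{BDV,AKN1} is not an input: it is reproved along the way, in \eqref{eqasym}. The constants are uniform as $|\Omega|\to0$ in $\bH^n$. This is part of the statement of Theorem \ref{teoA}, and the behavior of the constant of \eqref{eqAKN} in that limit is not tracked in \cite{AKN1}.

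The closest work in method is that of Guerra, Machado, and Ramos \cite{GMR}, who recently reproved the theorem of \cite{BDV} by a level set argument. The idea that the deficit controls the oscillation of the gradient on level sets, and that this carries information from interior levels to the boundary with no loss in the exponent, appears in their paper. They work with the torsion function in $\R^n$ and differentiate the asymmetry of its level sets, using the strong isoperimetric inequality of Fusco and Julin, a reduction to bounded sets, and the Kohler-Jobin inequality. Their estimate concerns volume and not capacity. Our Lemma \ref{lembarrier} needs none of these tools and gives control of a gradient, which is what capacities require.

The use of quantitative isoperimetry on level sets is older; see \cite{HN,FMP2}. So is the splitting of the deficit into a rearrangement loss and a radial error; see \cite{FMP2} and the account in \cite{GNR}. The barrier in Lemma \ref{lembarrier} is the one from Hopf's lemma, and the link between Hardy's inequality and capacity is classical \cite[Chapter 2]{Mazya}. For the Robin problem, an energy bound by the square root of the deficit is obtained in \cite{NTV}, there as a consequence of the known bound for the asymmetry.

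\section{Preliminaries}

\subsection{Normalization and notation}\label{secnot}

From now on we divide all distances by $r$. This multiplies $\lambda_\Omega-\lambda_{B_0}$ by $r^2$, and it divides the expressions in parentheses in Theorems \ref{teoA} and \ref{teoB} by $r$ and $r^n$ respectively. The Main Lemma is invariant. Since $r\leq C(n,\beta)$, it is enough to prove all three statements with
$$r=1$$
in the rescaled space, which we call $\bM$. By \eqref{eqvol}, its curvature $K$ lies in a compact subset of $(-\infty,\pi^2)$ that depends only on $n$ and $\beta$.

The constants implicit in $\lesssim$ and $\approx$ depend on $n$ and $\beta$, and also on $a,s,c_0$ where these occur. Integrals with no measure indicated are with respect to volume.

Normal coordinates identify each closed unit ball of $\bM$ with the closed Euclidean unit ball, endowed with a metric that depends smoothly on $K$. In particular these coordinates are uniformly bi-Lipschitz. Hardy's inequality in the Euclidean ball therefore gives
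\begin{equation}\label{eqhardy}
\int_B\frac{v^2}{\delta_B^2}\lesssim\int_B|\nabla v|^2
\end{equation}
for every unit ball $B\subset\bM$ and every Lipschitz function $v$ vanishing outside $B$.

We write $\lambda=\lambda_{B_0}$, and $\lambda'>\lambda$ for the second Dirichlet eigenvalue of $B_0$. The first eigenfunction, positive and normalized in $L^2$, is $\phi=\vphi(\dist(\cdot,p))$, where $p$ is the center of $B_0$. The profile $\vphi$ is smooth on $[0,1]$ and $\vphi(1)=0$. Integrating $-\Delta\phi=\lambda\phi$ over the balls $B(p,t)$ shows that $\vphi'<0$ on $(0,1]$. By continuous dependence on $K$,
\begin{equation}\label{eqball}
\lambda\approx1,\qquad\lambda'-\lambda\approx1,\qquad\|\vphi\|_{C^2[0,1]}\lesssim1,\qquad-\vphi'\approx1\ \text{ on }[\tfrac14,1].
\end{equation}

\subsection{Capacities}\label{seccap}

For a bounded set $F$ we put
$$\frac1{\capp_{n-2}(F)}=\inf_\mu\iint\frac{d\mu(y)\,d\mu(z)}{\dist(y,z)^{n-2}},\qquad
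\log\frac1{\capp_L(F)}=\inf_\mu\iint\log\frac1{\dist(y,z)}\,d\mu(y)\,d\mu(z),$$
for $n\geq3$ and $n=2$ respectively, where $\mu$ ranges over the probability measures with compact support in $F$. The integrand in \eqref{eqA2} is zero when the capacity is zero.

On the sphere, \cite{FTV} uses the chordal distance. This gives smaller capacities, so our statements imply the ones there. In $\bH^n$ we also use the geodesic distance. For $n\geq3$, passing to a comparable distance in a model, or normalizing the kernel differently, only affects the constants.

We recall how a test function bounds a capacity.

\begin{lemma}\label{lemcap}
Let $0<t\leq1$ and $F\subset B(x,at)$. Let $f$ be a Lipschitz function with $f\geq1$ on $F$ and $f=0$ outside $B(x,t)$. Then
$$\capp_{n-2}(F)\lesssim\int|\nabla f|^2\quad\text{if }n\geq3,\qquad 0\leq\frac1{\log\frac{2at}{\capp_L(F)}}\lesssim\int|\nabla f|^2\quad\text{if }n=2.$$
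\end{lemma}

\begin{proof}
Use normal coordinates at $x$, and let $g$ be the Euclidean Green function of the ball of radius $t$. Let $\mu$ be a probability measure of finite energy with compact support in $F$. Its Green potential $U$ satisfies $\int f\,d\mu=\int\nabla f\cdot\nabla U$ and $\int|\nabla U|^2=\iint g\,d\mu\,d\mu$ in the Euclidean metric. By Cauchy-Schwarz,
$$1\leq\Big(\int f\,d\mu\Big)^2\lesssim\int|\nabla f|^2\,\iint g\,d\mu\,d\mu.$$
If $n\geq3$, then $g(y,z)\lesssim\dist(y,z)^{2-n}$, and we take the infimum over $\mu$.

If $n=2$, then $2\pi g(y,z)\leq\log\frac{2t}{|y-z|}\leq C+k(y,z)$, where $k(y,z)=\log\frac{2at}{\dist(y,z)}\geq0$ on $F\times F$. Split $B(x,at)$ into $m\lesssim1$ Borel sets $Q_j$ of diameter at most $at$. Then $\iint k\,d\mu\,d\mu\geq\log2\,\sum_j\mu(Q_j)^2\geq(\log2)/m$. Hence $\iint g\,d\mu\,d\mu\lesssim\iint k\,d\mu\,d\mu$, and we take the infimum again.
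\end{proof}

\subsection{Rearrangement and isoperimetry}

Let $u\geq0$ be Lipschitz with compact support in $\Omega$. Its symmetric decreasing rearrangement $u^*$ is the function for which $\{u^*>t\}$ is the ball centered at $p$ with the same volume as $\{u>t\}$, for each $t\geq0$. It is Lipschitz, vanishes outside $B_0$, and satisfies the P\'olya-Szeg\H{o} inequality $\int|\nabla u^*|^2\leq\int|\nabla u|^2$. See \cite[Chapters 3 and 7]{Baernstein}.

We denote the perimeter by $P$. The next theorem is due to Fusco, Maggi, and Pratelli \cite{FMP1} in $\R^n$, to B\"ogelein, Duzaar, and Fusco \cite{BDF} in $\bS^n$, and to B\"ogelein, Duzaar, and Scheven \cite{BDS} in $\bH^n$.

\begin{theorem}\label{teoiso}
Let $E\subset\bM^n$ be a set of finite perimeter with $0<|E|\leq V<|\bM^n|$. There is a ball $B_E$ with $|B_E|=|E|$ such that
$$\bigg(\frac{|E\triangle B_E|}{|B_E|}\bigg)^2\leq C(n,V)\,\frac{P(E)-P(B_E)}{P(B_E)}.$$
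\end{theorem}

Both sides are unchanged when the metric is rescaled. So for $E\subset\bM$ with $0<|E|\leq|B_0|$,
\begin{equation}\label{eqiso}
|E\triangle B_E|^2\lesssim P(E)-P(B_E).
\end{equation}

\section{Proof of the Main Lemma}\label{secmain}

If $\ve\gtrsim1$, we can take any unit ball $B$ and $v=\delta_B\chi_B$. So we assume that $\ve$ is smaller than a suitable constant depending on $n$ and $\beta$. We first construct an approximate distance function adapted to $\Omega$.

\begin{lemma}\label{lemrho}
There are $\sigma\in(\frac12,\frac34)$, a point $o\in\bM$, and a Lipschitz function $\rho:\bM\to[\sigma,1]$ with $\rho=1$ outside $\Omega$, such that
$$|B(o,\sigma)\cap\{\rho>\sigma\}|+\int(|\nabla\rho|^2-1)_+\lesssim\ve.$$
\end{lemma}

\begin{proof}
Take a Lipschitz function $u\geq0$ with compact support in $\Omega$ such that $\int u^2=1$ and $\int|\nabla u|^2\leq\lambda+\ve^2$. Then
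\begin{equation}\label{eqchain}
\lambda\leq\int|\nabla u^*|^2\leq\int|\nabla u|^2\leq\lambda+\ve^2.
\end{equation}
Write $u^*=c\phi+f$, with $f$ orthogonal to $\phi$ in $L^2(B_0)$ and $0\leq c\leq1$. We have
$$\Big(1-\frac\lambda{\lambda'}\Big)\int|\nabla f|^2\leq\int|\nabla f|^2-\lambda\int f^2=\int|\nabla u^*|^2-\lambda\leq\ve^2$$
and $1-c\leq1-c^2=\int f^2$. By \eqref{eqball} it follows that
\begin{equation}\label{eqgap}
\|u^*-\phi\|_{W^{1,2}(B_0)}\lesssim\ve.
\end{equation}

\smallskip\noindent{\bf Completing the square.}
Define $G$ on $[0,\vphi(0)]$ by $G\circ\vphi=-\vphi'$, so that $|\nabla\phi|=G(\phi)$ in $B_0$. Let $\tau=\vphi(\frac12)$. By \eqref{eqball}, $G$ is bounded, it is Lipschitz and comparable to $1$ on $[0,\vphi(\frac14)]$, and $\vphi(\frac14)-\tau\approx1$. Thus $|G(t)-G(t')|\lesssim|t-t'|$ whenever $t\in[0,\tau]$ and $t'\in[0,\vphi(0)]$. For $w=u$ and $w=u^*$ set
$$J(w)=\int_{\{0<w<\tau\}}\big(|\nabla w|-G(w)\big)^2.$$
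On $\{0<u^*<\tau\}\subset B_0$ we have $\big||\nabla u^*|-G(u^*)\big|\lesssim|\nabla(u^*-\phi)|+|u^*-\phi|$. So $J(u^*)\lesssim\ve^2$ by \eqref{eqgap}.

Expanding the square and using the coarea formula, we get
$$J(w)=\int|\nabla w|^2-\int|\nabla(w-\tau)_+|^2+\int_{\{0<w<\tau\}}G(w)^2-2\int_0^\tau G(t)\,P(\{w>t\})\,dt.$$
Compare the two choices of $w$. When we pass from $u^*$ to $u$, the first integral grows by at most $\ve^2$, by \eqref{eqchain}. The second does not decrease, by the P\'olya-Szeg\H{o} inequality for $(u-\tau)_+$. The third does not change, by equimeasurability. Therefore
\begin{equation}\label{eqkey}
J(u)+2\int_0^\tau G(t)\,D(t)\,dt\leq J(u^*)+\ve^2\lesssim\ve^2,
\end{equation}
where $D(t)=P(\{u>t\})-P(\{u^*>t\})\geq0$ is the isoperimetric deficit of $\{u>t\}$.

\smallskip\noindent{\bf Choice of a level.}
By \eqref{eqgap} we also have
$$\int_0^\infty\big|\{u^*>t\}\triangle\{\phi>t\}\big|\,dt=\int_{B_0}|u^*-\phi|\lesssim\ve.$$
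The interval $(\vphi(\frac34),\tau)$ has length comparable to $1$. By Chebyshev's inequality it contains a level $t=\vphi(\sigma)$ such that
$$D(t)\lesssim\ve^2\qquad\text{and}\qquad\big|\{u^*>t\}\triangle B(p,\sigma)\big|\lesssim\ve.$$
Let $E=\{u>t\}$. By the second bound, $|E|$ differs from $|B(p,\sigma)|$ by $O(\ve)$, and in particular $|E|>0$. By the first bound and \eqref{eqiso}, $|E\triangle B_E|\lesssim\ve$. If $o$ is the center of $B_E$, we conclude that $|B(o,\sigma)\setminus E|\lesssim\ve$.

Now put $\rho=\vphi^{-1}(\min(u,t))$. This function is Lipschitz with values in $[\sigma,1]$. It equals $1$ outside $\Omega$ and $\sigma$ on $E$, so $|B(o,\sigma)\cap\{\rho>\sigma\}|\lesssim\ve$. Almost everywhere, $|\nabla\rho|=|\nabla u|/G(u)$ on $A=\{0<u<t\}$ and $\nabla\rho=0$ off $A$. By \eqref{eqkey}, the function $q=|\nabla\rho|-1$ satisfies $\int_Aq^2\lesssim J(u)\lesssim\ve^2$. Since $|A|\lesssim1$, Cauchy-Schwarz gives
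\[\int(|\nabla\rho|^2-1)_+\leq\int_A\big(q^2+2|q|\big)\lesssim\ve.\qedhere\]
\end{proof}

If we had $\rho=\sigma$ on all of $B(o,\sigma)$ and $|\nabla\rho|\leq1$, then $\rho$ could not reach the value $1$ inside $B(o,1)$. The next lemma is a stable form of this observation.

\begin{lemma}\label{lembarrier}
Let $\sigma\in(\frac12,\frac34)$, let $\rho:\bM\to[\sigma,1]$ be Lipschitz, and let $B=B(o,1)$ be any unit ball. Put $N=B(o,\sigma)\cap\{\rho>\sigma\}$. There is a Lipschitz function $v\geq0$, vanishing outside $B$, such that $v\gtrsim\delta_B$ on $B\cap\{\rho=1\}$ and
$$\int_B|\nabla v|^2\lesssim|N|+\int_B(|\nabla\rho|^2-1)_+.$$
\end{lemma}

\begin{proof}
Let $d=\dist(\cdot,o)$, so that $d^2$ is smooth on $\overline B$. Put
$$L=\max\Big(2,\,\sup_B\Delta(d^2)\Big)\approx1,\qquad h(t)=e^{-Lt^2},\qquad b=h(d).$$
Then $|h'|$ is decreasing on $[\frac12,1]$, and $\Delta b=Lb\,\big(4Ld^2-\Delta(d^2)\big)\geq0$ in $B\cap\{d\geq\frac12\}$. Define
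$$v=\big(h(\max(d,\sigma))-h(\rho)\big)_+.$$
Since $\rho\leq1$, this function vanishes outside $B$. On $B\cap\{\rho=1\}$ it satisfies $v\gtrsim1-\max(d,\sigma)\geq\delta_B/4$.

We claim that, almost everywhere in $B$,
\begin{equation}\label{eqpoint}
|\nabla v|^2-2\,\nabla v\cdot\nabla b\leq C\chi_N+C(|\nabla\rho|^2-1)_+.
\end{equation}
The left side vanishes almost everywhere on $\{v=0\}$. Up to a null set, $\{v>0\}$ is the union of $N$ and $\{\sigma<d<\rho\}$. On $N$ we have $|\nabla v|\lesssim|\nabla\rho|$, so the left side is at most $C(1+|\nabla\rho|^2)$ and \eqref{eqpoint} holds. On $\{\sigma<d<\rho\}$ we have $b-v=h(\rho)$, so the left side equals
$$|\nabla(b-v)|^2-|\nabla b|^2=h'(\rho)^2|\nabla\rho|^2-h'(d)^2\leq h'(d)^2\,\big(|\nabla\rho|^2-1\big).$$
This proves the claim. The lemma follows by integrating \eqref{eqpoint}, because $v\,\Delta b\geq0$ in $B\setminus N$ and hence
\[\int_B\nabla v\cdot\nabla b=-\int_Bv\,\Delta b\leq C|N|.\qedhere\]
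\end{proof}

\begin{proof}[\bf Proof of Main Lemma \ref{mainlemma}]
Apply Lemma \ref{lembarrier} with the $\sigma$, $o$, and $\rho$ of Lemma \ref{lemrho}. Since $\rho=1$ outside $\Omega$, a constant multiple of $v$ has the required properties in $B=B(o,1)$.

It remains to move the center to the barycenter in the spherical case. In all three spaces, \eqref{eqhardy} gives
\begin{equation}\label{eqasym}
|\Omega\triangle B|=2\,|B\setminus\Omega|\lesssim\int_B\frac{v^2}{\delta_B^2}\lesssim\ve.
\end{equation}
On the sphere the rescaling factor is comparable to $1$, so \eqref{eqasym} implies $|m_\Omega-m_B|\lesssim\ve$. The vector $m_B$ points in the direction of $o$, and $|m_B|\approx1$ by \eqref{eqvol}. Thus $\dist(x_\Omega,o)\lesssim\ve$, and so $|B(x_\Omega,\sigma)\setminus B(o,\sigma)|\lesssim\ve$. The conclusion of Lemma \ref{lemrho} therefore holds with $x_\Omega$ in place of $o$, and we apply Lemma \ref{lembarrier} to $B(x_\Omega,1)$.
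\end{proof}

\section{Proof of Theorems \ref{teoA} and \ref{teoB}}\label{secend}

Let $\ve>(\lambda_\Omega-\lambda)^{1/2}$ and take $B$ and $v$ from the Main Lemma, with $B$ centered at $x_\Omega$ for the statements about the barycenter. It suffices to bound the expressions in parentheses in the two theorems by $C\ve$ for this ball, and then to let $\ve$ decrease to $(\lambda_\Omega-\lambda)^{1/2}$.

Consider the measure
$$d\nu=\Big(|\nabla v|^2+\frac{v^2}{\delta_B^2}\Big)\chi_B\,d\HH^n.$$
By \eqref{eqhardy}, $\nu(B)\lesssim\ve$. For $x\in B$ and $t=\delta_B(x)$, put
$$\Theta(x)=\frac{\capp_{n-2}(B(x,at)\setminus\Omega)}{t^{n-2}}\quad\text{if }n\geq3,\qquad
\Theta(x)=\frac1{\log\frac{2at}{\capp_L(B(x,at)\setminus\Omega)}}\quad\text{if }n=2.$$
Let $0\leq\eta\leq1$ be a Lipschitz function that equals $1$ on $B(x,at)$, vanishes outside $B(x,t)\subset B$, and has $|\nabla\eta|\lesssim1/t$. We have $\delta_B\geq(1-a)t$ on $B(x,at)$ and $\delta_B\leq2t$ on $B(x,t)$. So Lemma \ref{lemcap} applies to $F=B(x,at)\setminus\Omega$ and $f=\eta v/((1-a)t)$, and it yields
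\begin{equation}\label{eqlocal}
t^n\,\Theta(x)\lesssim\int|\nabla(\eta v)|^2\lesssim\nu(B(x,t)),\qquad t=\delta_B(x).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{teoA}]
Fix $t\in(0,1)$ and let $S=\partial((1-t)B)$. On $S$ we have $\delta_B=t$, and the integrand in \eqref{eqA3} or \eqref{eqA2} is $t\,\Theta$. For every $y\in B$,
$$\HH^{n-1}(S\cap B(y,t))\lesssim t^{n-1}\,\HH^{n-1}(S).$$
Indeed, this is trivial if $t\geq\frac12$, and otherwise $S$ is a sphere with radius between $\frac12$ and $1$. By \eqref{eqlocal} and Fubini,
\begin{align*}
\fint_St\,\Theta\,d\HH^{n-1}&\lesssim t^{1-n}\fint_S\nu(B(x,t))\,d\HH^{n-1}(x)\\
&=t^{1-n}\int_B\frac{\HH^{n-1}(S\cap B(y,t))}{\HH^{n-1}(S)}\,d\nu(y)\lesssim\nu(B)\lesssim\ve.\qedhere
\end{align*}
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{teoB}]
On $T=T_{c_0}(\Omega,B,a)$ we have $\Theta\gtrsim1$. By Vitali's covering lemma there are disjoint balls $B_i=B(x_i,t_i)$, with $x_i\in T$ and $t_i=\delta_B(x_i)$, such that the balls $5B_i$ cover $T$. Since $\delta_B\leq6t_i$ on $5B_i$, for each $\ell>0$ we have
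$$\HH^s_\infty\big(T\cap\{\delta_B^{\,n-s}>\ell\}\big)\leq\sum_{i:\,(6t_i)^{n-s}>\ell}(10t_i)^s.$$
Integrating in $\ell$ and using \eqref{eqlocal},
\[\int_T\delta_B^{\,n-s}\,d\HH^s_\infty\lesssim\sum_it_i^n\lesssim\sum_i\nu(B_i)\leq\nu(B)\lesssim\ve.\qedhere\]
\end{proof}

\begin{rem}
If one takes \eqref{eqAKN} as given, as in \cite{FTV}, then for bounded sets of a fixed volume Section \ref{secmain} can be replaced by a few lines. Let $v=(u_B-u_\Omega)_+\in W^{1,2}_0(B)$ and $Q(w)=\int|\nabla w|^2-\lambda\int w^2$. The equation for $u_B$ gives $Q(v)=Q(u_B-v)$, and so
$$Q(v)=Q(\min(u_\Omega,u_B))=Q(u_\Omega)-Q(\max(u_\Omega,u_B))\leq\lambda_\Omega-\lambda+C\,|\Omega\setminus B|,$$
by the Faber-Krahn inequality for $\Omega\cup B$. For $\ve\leq1$, \eqref{eqAKN} then yields $\int|\nabla v|^2\lesssim\ve$ for a suitable $B$. Moreover $v=u_B\approx\delta_B$ quasi-everywhere on $B\setminus\Omega$. This is enough for Section \ref{secend}, since measures of finite energy do not charge polar sets.
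\end{rem}

\end{document}
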